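# Failure of the zero-dispersion limit for a shallow water type equation with smooth data on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the limit $\gamma\downarrow0$ of the shallow water type equation
$$u_t+\gamma\partial_x^3u+\tfrac12\partial_x(u^2)+\partial_x(1-\partial_x^2)^{-1}\left[u^2+\tfrac12u_x^2\right]=0,\qquad x\in\mathbf T=\mathbf R/2\pi\mathbf Z .$$
For smooth data, every limit solves the Camassa–Holm equation coupled to a Vlasov equation for short waves. We prove that these waves can be created from a fixed $C^\infty$ datum. Arbitrarily $C^2$-close to any smooth datum that breaks nondegenerately, there is a $C^\infty$ datum with a zero-dispersion limit that stops being a weak solution of the Camassa–Holm equation at the breaking time. The main tools are a Morawetz estimate at the scale $\gamma^{1/3}$ and an induction on scales around the breaking point.

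## 1. Introduction

This paper concerns the Cauchy problem
$$u_t+\gamma\partial_x^3u+\tfrac12\partial_x(u^2)+\partial_x(1-\partial_x^2)^{-1}\left[u^2+\tfrac12u_x^2\right]=0,\qquad u(0,x)=u_0(x),\quad x\in\mathbf T. \tag{1.1}$$
For $\gamma=0$ this is the Camassa–Holm equation [6]. Its smooth solutions can break in finite time [7], and they continue as conservative weak solutions [4, 12].

For $\gamma>0$ there is no breaking. Himonas and Misiołek [10, 11] proved that (1.1) is globally well-posed in $H^1(\mathbf T)$. The $H^1$ norm is conserved and smoothness persists. Yan, Li, Zhai and Zhang [18] studied the problem below $H^{1/2}$. The parameter is removed by $u=\gamma\tilde u(\gamma t,x)$, so $\gamma\to0$ is also the large-amplitude limit of their equation.

It is natural to ask which continuation of a breaking wave this regularization selects. Hunter and Zheng [13] raised the question for the Hunter–Saxton equation, the high-frequency model of Camassa–Holm. Their computations pointed to the conservative solution, in contrast with the KdV equation [14]. Ai and Avadanei [1] established well-posedness of that model for fixed $\gamma$. To my knowledge, the selection question after breaking has remained open for smooth data, for both equations. We show that for (1.1) the limit need not be a weak solution at all.

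We use normal forms [17], modified energies as in [1], Wigner measures [9], conservation of wave action [5], characteristics in the manner of Dafermos [8], and the interaction Morawetz method as in [16].

We now fix notation. Put $h=\sqrt\gamma$, $v=u_x$, $v_j=(h\partial_x)^jv$, $D=\partial_t+u\partial_x$ and $\mathcal T=D+h^2\partial_x^3$. An unmarked norm is the $L^2$ norm, and $N=100$. Let $K$ be the kernel of $(1-\partial_x^2)^{-1}$, and set
$$P=K*(u^2+\tfrac12v^2),\qquad F=-P_x,\qquad g=u^2-P .$$
Smooth solutions satisfy
$$(v^2)_t+\big(uv^2-3v_1^2+h^2(v^2)_{xx}\big)_x=2gv. \tag{1.2}$$
Using (1.2) and $K''=K-\delta$, we get
$$\mathcal Tu=F,\qquad F_x=\tfrac12v^2+g,\qquad DF=\tfrac32v_1^2-\tfrac12h^2(v^2)_{xx}+Q, \tag{1.3}$$
where $|Q|\le C(1+\gamma\|v_x\|^2+\gamma\|v_x\|_\infty+\gamma\|v\|_\infty^2)$. The form of (1.2)–(1.3) is preserved by separate rescalings of $t$ and $x$, and by passing to a uniformly accelerated frame. We also use (1.3) on $\mathbf R$ with $g=Q=0$.

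For $\gamma=0$ let $y(t,\xi)$ be the particle paths. **Labels $\xi$ increase from right to left**, and $y_\xi=-\psi^2$. Then $v=2\psi_t/\psi$ and
$$y_{tt}=F,\qquad\psi_{tt}=\tfrac12g\psi,\qquad P=\int K(y-y')\,(y_t^2\psi^2+2\psi_t^2)(\xi')\,d\xi' . \tag{1.4}$$
This is an ordinary differential equation in every $C^j$, also where $\psi$ vanishes (compare [12, 15]). A smooth datum *breaks nondegenerately at time $T$* if $\psi>0$ for $t\le T$ except at one point $(T,\xi_0)$, and $\psi_{\xi\xi}(T,\xi_0)>0$. Examples are obtained by solving (1.4) backward from such a state.

Our results are the following.

**Theorem 1.1.** *Let $u_0\in C^\infty(\mathbf T)$. Every sequence $\gamma\to0$ has a subsequence along which $u^\gamma\to u$ locally uniformly and $(u^\gamma_x)^2(t)\rightharpoonup\mu(t)$ for every $t$. There are nonnegative measures $m(t)$ on $\{(x,q):q<u(t,x)\}$ such that, with $p=\frac23(u-q)$, $\nu=\int p^{3/2}m(dq)$ and $P=K*(u^2+\frac12\mu)$,*
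$$\begin{gathered}u_t+uu_x=F,\qquad \mu_t+(u\mu-3\nu)_x=2gu_x,\qquad\mu\ge u_x^2+\int\sqrt p\,m(dq),\\ m_t+((2q-u)m)_x+(Fm)_q=0 .\end{gathered}\tag{1.5}$$
*The function $F(t,\cdot)$ is continuous at $m\,dt$-almost every point.*

**Theorem 1.2.** *Let $w_0\in C^\infty(\mathbf T)$ break nondegenerately at time $T$, and let $\varepsilon>0$. There exist $u_0\in C^\infty(\mathbf T)$ with $\|u_0-w_0\|_{C^2}<\varepsilon$, numbers $c,\delta>0$, and a sequence $\gamma_j\to0$ with the following properties. The solutions of (1.1) with datum $u_0$ converge uniformly on $[0,T+\delta]\times\mathbf T$ to a function $u$, and*

1. *$u$ is the smooth Camassa–Holm solution for $t<T$;*
2. *$\|u(t)\|_{H^1}^2\le\|u_0\|_{H^1}^2-c(t-T)$ for $T\le t\le T+\delta$;*
3. *$u$ is not a distributional solution of the Camassa–Holm equation on any open subinterval of $(T,T+\delta)$.*

**Remark 1.** Short waves that leave the breaking point conserve their action $m$, while their energy $\sqrt p\,m$ grows in the compressive flow. Ripples that are arbitrarily small in $C^j$ can therefore remove a fixed amount of energy.

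**Remark 2.** Theorem 1.2 concerns one sequence $\gamma_j$, and its datum has an infinitely flat breaking point. I do not know whether the conclusion holds for $w_0$ itself.

Section 2 contains estimates that are uniform in $\gamma$. Section 3 follows a ripple until just before breaking. Theorems 1.1 and 1.2 are proved in Sections 4 and 5.

## 2. Preliminaries

Let $\ell=\ell(t)\ge h$. A tilde denotes convolution with an even mollifier supported in $[-\ell,\ell]$. Put
$$Z=\sup_{|y|\le\ell}\|v(\cdot+y)-v\|^2,\qquad e^2=\sup_x\inf_{c}\frac1\ell\int_{x-\ell}^{x+\ell}|v-c|^2,$$
$$W^2=(1+\ell^2)Z,\qquad X_j^2=W^2+\|v_j\|^2 .$$
For a weight $0\le\phi(t,x)\le1$ put $|\phi|_*=\|\phi_x\|_\infty+h\|\phi_{xx}\|_\infty+h^2\|\phi_{xxx}\|_\infty$.

**Lemma 2.1.** *Let $g=0$ and $j\ge10$.*

*(a) With $\mathrm{osc}=\sup_{|x-y|\le\ell}|v(x)-v(y)|$,*
$$\Big|\frac d{dt}\int\phi v_j^2+(2j+1)\int\phi\tilde vv_j^2\Big|\lesssim(\mathrm{osc}+\|D\phi\|_\infty)(Z+\|v_j\|^2)+|\phi|_*(\|v_j\|^2+\|v_{j+1}\|^2).$$

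*(b) There is a functional $\mathcal E_j$, scaling like $\int\phi v_j^2$, with the following property. If $\|\tilde v\|_\infty+e+\ell e+|\dot\ell|/\ell\lesssim1$ and $h(1+\|v\|_\infty)\le1$, then*
$$\Big|\mathcal E_j-\int\phi v_j^2\Big|\lesssim(\ell e+h\|v\|_\infty)X_j^{2-1/j}W^{1/j},$$
$$\Big|\dot{\mathcal E}_j+(2j+1)\int\phi\tilde vv_j^2\Big|\lesssim(\ell e+\|D\phi\|_\infty)X_j^2+h(1+\|v\|_\infty^2)X_j^{2-1/j}W^{1/j}+|\phi|_*X_{j+1}^2 .$$

*Proof.* For $i\ge1$ and any weight $\varphi$,
$$\frac d{dt}\int\varphi v_i^2=\int(\mathcal T\varphi)v_i^2-3\varphi_xv_{i+1}^2-(2i+1)\varphi vv_i^2+\sum_{\substack{a+b=i\\a,b\ge1}}c_{ab}\,\varphi v_av_bv_i. \tag{2.1}$$
For $i=0$ only the first two terms occur. Write $v=\tilde v+z$. The functions $z$ and $(h\partial_x)^a\tilde v$, $a\ge1$, are $O(\mathrm{osc})$ in $L^\infty$ and $O(\sqrt Z)$ in $L^2$. So (a) follows from the Gagliardo–Nirenberg inequalities.

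For (b), let $w=u-\tilde u$, so that $w_x=z$ and $\|w\|\lesssim W$. We have
$$\mathcal Tw=F-\tilde F+\widetilde{uv}-u\tilde v-\dot\ell\,\partial_\ell\tilde u .$$
The mollifier is even, so $w$ and $\mathcal Tw$ vanish at $x$ if $v$ is constant on $[x-\ell,x+\ell]$. Expanding about the best constant gives $|w|+|\mathcal Tw|\lesssim\ell e$.

Define $\alpha_j=1$ and $(2i+1)\alpha_i+3(j-i+1)\alpha_{i-1}=0$, and set
$$\mathcal E_j=\sum_{i=0}^j\alpha_i\int\phi w^{j-i}\Big(v_i^2+\frac h3\sum c_{ab}v_{a-1}v_{b-1}v_{i-1}\Big).$$
The recursion cancels all the terms $\phi zw^{j-i}v_i^2$ coming from (2.1). The polynomial $\partial_1^3+\partial_2^3+\partial_3^3-3\partial_1\partial_2\partial_3$ is divisible by $\partial_1+\partial_2+\partial_3$. Hence the dispersive derivative of the cubic correction cancels the last term of (2.1), up to a term in which one derivative falls on the weight.

Apart from $-(2j+1)\int\phi\tilde vv_j^2$ and the terms that differentiate $\phi$, two kinds of terms remain:

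- terms $v_i^2$, $i<j$, with a factor $w\tilde v$ or $\mathcal Tw$, which give $\ell eX_j^2$;
- terms of degree four in $v,z$ with a factor $h$, or of degree five with a factor $h^2$, and cubic terms with a factor $h\mathcal Tw$.

Terms of the second kind carry at most $2j-1$ derivatives $h\partial_x$ in total, and at most $j$ on each factor. Each has two factors that are differentiated or equal to $w$. The Gagliardo–Nirenberg inequalities bound them by $h(1+\|v\|_\infty^2)X_jX_{j-1}$, and $X_{j-1}\lesssim X_j^{1-1/j}W^{1/j}$. The same count handles the terms that differentiate $\phi$ and the difference $\mathcal E_j-\int\phi v_j^2$. ∎

A sequence of solutions of (1.3) is *admissible* on a time interval if $h\to0$ and, uniformly there,
$$\sup_x\int_x^{x+1}v^2+\sum_{j=1}^N\|v_j\|+\|g\|_\infty+\|g_x\|+\|Q\|_\infty\le C_0,\qquad|u|+|F|\le C_0\langle x\rangle . \tag{2.2}$$
Periodic functions are viewed on $\mathbf R$, with $L^2$ norms taken over a period.

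**Lemma 2.2.** *(a) Solutions of (1.1) with data bounded in $C^{N+1}$ satisfy (2.2) on bounded time intervals, for small $h$.*

*(b) Consider a solution on $\mathbf R$ with $g=Q=0$, or a solution of (1.1) in the units of a sufficiently small scale, as defined in Section 3. Suppose that at $t=-1$ we have $u=F=0$ at $x=0$, and $v=V+z$ with*
$$\|z\|+\|v_N\|\le C_1,\qquad\sup_{|x|\ge r}|V|+\operatorname{Var}_{|x|\ge r}V\le C_1\langle r\rangle^{-2/5}\quad(r\ge0). \tag{2.3}$$
*Then for small $h$, (2.2) holds on $[-1,1]$ with $C_0=C_0(C_1)$. The same is true with a larger $N$.*

*Proof.* In (a) take $\ell=1$. Conservation of energy bounds $Y=\|\tilde v\|_\infty^2+Z/\ell$.

In (b), (2.3) makes $Y(-1)$ as small as we like for a fixed large $\ell$. With $\delta f=f(\cdot+y)-f$, the equation gives
$$\frac d{dt}\int(\delta v)^2dx=-\partial_y\int\delta u\,(\delta v)^2dx+2\int\delta g\,\delta v\,dx .$$
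Average this in $y$ against a bump of width $\ell$. By the triangle inequality the average of $\|\delta v\|^2$ is comparable to $Z$, and we use it in place of $Z$. We also have $|\delta u|\lesssim\ell\sqrt Y$ and $|D\tilde v|\lesssim Y+\|g\|_\infty+h^2\sqrt Y$. Thus
$$\frac d{dt}\sqrt Y\lesssim Y+h^2\sqrt Y+\|g\|_\infty+\sqrt\ell\,\|g_x\|,$$
and $Y\le1$ on $[-1,1]$.

In both cases $h\|v\|_\infty^2\lesssim1+X_N^{1/N}$. Apply Lemma 2.1(b) with $\phi=1$. The terms containing $g$ add $O(1+X_N^2)$, because $g_x=2uv+F$ in the original variables. Gronwall's inequality bounds $X_N$, and this also preserves the condition $h(1+\|v\|_\infty)\le1$. The bound for $Q$ follows from the estimate after (1.3). Finally $D\tilde F=O(1)$ and $D\tilde u=\tilde F+O(1)$, which bounds $u$ and $F$. ∎

By (1.3), the functions $u$ of an admissible sequence are locally equicontinuous.

**Lemma 2.3.** *For an admissible sequence, a compact set $J$ and $j\le N-2$, the quantity $h^{1/2}\|v_j(t)\|_{L^\infty(J)}$ is bounded and tends to zero in measure in $t$.*

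*Proof.* By (2.2) it suffices to treat $h^{1/2}\chi(hD_x)v$ with $\chi\in C_c^\infty$. Consider a time interval $[t_0,t_0+Lh]$. Given $t$ in it and $x\in J$, let $\varphi(t',y)$ solve
$$\varphi_{t'}+u(t,x)\varphi_y+h^2\varphi_{yyy}=0,\qquad\langle v(t),\varphi(t)\rangle=h^{1/2}\chi(hD_x)v(t,x).$$
For fixed $L$, $\varphi$ is an $L^2$-normalized Schwartz bump of width $h$. Equicontinuity of $u$ gives $\frac d{dt'}\langle v,\varphi\rangle=o(h^{-1})$. So the value to be estimated is $\langle v(t_0),\varphi(t_0)\rangle+o(1)$.

Suppose it exceeds $\varepsilon$ in modulus at $M$ times separated by $Rh$. By Airy decay, the corresponding functions $\varphi(t_0)$ have mutual inner products $O(R^{-1/3})$. Hence $M^2\varepsilon^2\lesssim M+M^2R^{-1/3}$, and $M\lesssim\varepsilon^{-2}$ for a suitable $R=R(\varepsilon)$. The bad times thus fill a fraction $O(R\varepsilon^{-2}/L)$ of the interval. Let $h\to0$ and then $L\to\infty$. ∎

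Now let $u^h\to u$ be an admissible sequence. Let $G(t,x,q)$ be smooth in $(x,q)$, Lipschitz in $t$, and supported in a compact subset of $\{u-q\ge\kappa\}$, $\kappa>0$. Take $S\in C_c^\infty(|\zeta|<\sqrt\kappa/4)$ even, with $S(0)=1$ and nonnegative kernel. Put $U=S(hD_x)u^h$, $F_h=S(hD_x)F^h$ and
$$L=\partial_t+U\partial_x+\tfrac12U_x+h^2\partial_x^3 .$$
For a symbol $b(t,x,U,\zeta_1,\dots,\zeta_r)$, let $[b]$ denote the $r$-linear multiplier $b(hD_1,\dots,hD_r)$ applied to $(v,\dots,v)$, with its coefficients evaluated at $(t,x,U(t,x))$. Let
$$a_G=\mathbf 1_{\zeta>0}\,\zeta^{-1/2}G(t,x,U-\tfrac32\zeta^2).$$

**Lemma 2.4.** *There is a bilinear symbol $B$ such that $\Psi_G=[a_G]-ih[B]$ satisfies*
$$L\Psi_G=[a_{G_t+(2q-U)G_x}]+F_h[a_{G_q}]+o(1)\quad\text{in }L^2_{t,x}. \tag{2.4}$$
*Moreover $\|(h\partial_x)^j(\Psi_G-[a_G])\|=O(h^{1/2})$ for $j\le2$.*

*Proof.* The symbols below, with all their derivatives, grow at most cubically. After division by $\prod\langle\zeta_i\rangle^{10}$ they have rapidly decreasing integrable kernels. By (2.2) and Lemma 2.3, an $r$-linear term with $r\ge2$ is therefore $O(h^{(1-r)/2})$ in $L^\infty_tL^2_x$ and $o(h^{(1-r)/2})$ in $L^2_{t,x}$. So terms of degree at most $j+2$ with a factor $h^j$, $j\ge1$, are negligible. So is $a_G(hD_x)g$, since $\|g_x\|\le C_0$.

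We have $(\partial_t+U\partial_x+h^2\partial_x^3)U=F_h+h\cdot(\text{bilinear term})$ and $v_t+h^2v_{xxx}=-(u^hv)_x+\frac12v^2+g$. With $a=a_G$, it follows that $L[a]$ equals the right side of (2.4) plus $[C]$, where
$$C(\zeta,\eta)=S(\eta)\big(\tfrac12a-3\zeta(\zeta+\eta)a_U\big)(\zeta)+\tfrac12a(\zeta+\eta)-\frac{(\zeta+\eta)a(\zeta+\eta)-S(\eta)\zeta a(\zeta)}{\eta}.$$
By the definition of $a$,
$$C(\zeta,0)+C(0,\zeta)=-\big(3\zeta^2a_U+\zeta a_\zeta+\tfrac12a\big)=0 .$$
On the support of $C$, $\zeta+\eta$ lies in a compact subset of $(0,\infty)$. So the symmetrization of $C$ equals $3\zeta\eta(\zeta+\eta)B$, with $B$ smooth and bounded together with its derivatives. Since $\zeta^3+\eta^3-(\zeta+\eta)^3=-3\zeta\eta(\zeta+\eta)$, we get $L(-ih[B])=-[C]$ up to negligible terms. ∎

## 3. Estimates before breaking

From now on the breaking time is $0$ and the initial time is $-T$. Label the particles near the breaking point so that $\psi_t(0,\xi)=-\frac12$, with $\xi=0$ at that point. Call $\theta=2\psi(0,\cdot)$ the *profile*, and put $\rho=\theta(\xi)-t$. The formulas
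$$\bar x=-\frac14\int_0^\xi\rho^2,\qquad\bar u=\frac12\int_0^\xi\rho,\qquad\bar F=-\frac\xi2,\qquad\bar v=-\frac2\rho \tag{3.1}$$
define a solution of (1.3) with $h=g=Q=0$ wherever $\rho>0$. At $t=0$, in the frame of the breaking particle, the Camassa–Holm solution has $u=\bar u$ and $F=\bar F+O(|x|)$.

We modify $\theta$ slightly near $0$, keeping it positive for $\xi\ne0$. We glue the resulting $\bar u(0)$ to the old state with a fixed cutoff and solve (1.4) backward. This gives a smooth datum $u_0[\theta]$ at time $-T$, whose solution is smooth until time $0$. The map $\theta\mapsto u_0[\theta]$ is continuous from $C^j$ to $C^{j+1}$.

In this section $\theta=c\xi^n$ near $0$, with $n\ge200$ even. The *units of scale $\sigma$* are $\sigma$ for time, $(\sigma/c)^{1/n}$ for labels, and $\sigma^2(\sigma/c)^{1/n}$ for length. In these units $g$, $g_x$ and $Q$ become small as $\sigma\to0$.

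Fix a small scale $s$ and work in its units. Add a ripple to the profile and choose $\gamma$ by
$$\theta=\xi^n+a\chi(\xi)\cos k\xi,\qquad\gamma=k^{-2}. \tag{3.2}$$
Here $\chi\in C_c^\infty(-0.02,-0.01)$ and $\int\chi^2=2$. We take $a$ small, then $k$ large, then $s$ small. In the original variables the ripple tends to zero in $C^{n-1}$ as $s\to0$. Constants may depend on the profile without the ripple, but not on $a,k,s$.

Write $\tau=-t$ and $\lambda=\tau^2/k$. Let $u^0$ be the Camassa–Holm solution with the rippled profile, and $u$ the solution of (1.1) with the same datum.

**Lemma 3.1.** *For $\tau\ge k$ and $j\le N+10$,*
$$\|u-u^0\|_\infty\lesssim\tau^{-4},\qquad\|(\lambda\partial_x)^j(v-v^0)\|\lesssim k\tau^{-9/2}.$$

*Proof.* In the original variables, (1.4) gives $v^0=-2/\rho+O(1)$ and $\partial_\xi v^0=2\theta'/\rho^2+O(1)$ near the breaking point. In the present units it follows that
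$$-v^0\le\frac2\tau+Cs,\qquad\|v_x^0\|_{L^1}\le\frac4\tau+C\Big(s+\frac k{\tau^2}\Big).$$
Also $|\partial_\xi^j\psi|\lesssim k^j\psi$, so $|\partial_x^jv^0|\lesssim\rho^{-1}(k/\rho^2)^j$. Hence $(\lambda\partial_x)^jv^0$ is $O(\tau^{-1})$ in $L^\infty$ and, for $j\ge1$, $O(\tau^{1/2})$ in $L^2$.

Let $w=u-u^0$ and $z=w_x$. In the original variables, writing $v^0z=(v^0w)_x-v_x^0w$, we find
$$Dw=K'*(v_x^0w)-K*(v^0w)-K'*\big((u+u^0)w+\tfrac12z^2\big)-\gamma v_{xx}.$$
Assume provisionally that $\|z\|\le\tau^{-3}$ and $\|(\lambda\partial_x)^jz\|_\infty\le\tau^{-2}$ for $j\le2$. Since $|K'|\le\frac12$,
$$\frac d{dt}\|w\|_\infty\le\Big(\frac2\tau+Cs+\frac{Ck}{\tau^2}\Big)\|w\|_\infty+C\tau^{-5}.$$
The terms $Cs$ and $Ck\tau^{-2}$ have bounded time integrals, so the first estimate follows.

Next, $\mathcal Tz=-v^0z-\frac12z^2-v_x^0w-\gamma v^0_{xxx}+g-g^0$. For $b_j=\|(\lambda\partial_x)^jz\|$, the energy estimate gives
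$$\dot b_j\le\Big(\frac1\tau+Cs+\frac C{\tau^2}\Big)b_j+\frac C\tau\sum_{i<j}b_i+Ck\tau^{-11/2}.$$
Here $1/\tau$ is $(2j+1)/\tau$ from the compression minus $2j/\tau$ from $\lambda^j$. The contributions of $g-g^0$ carry a factor $s$ and are included. Induction on $j$ gives the second estimate, which improves the provisional bounds for large $k$. ∎

Let $y(t)$ be the path of $u$ that passes at time $-k$ through the point with label $0$ for $u^0$. The *$\sigma$-frame* is the uniformly accelerated frame in which $x$, $u$ and $F$ vanish at $(-\sigma,y(-\sigma))$, taken in the units of scale $\sigma$.

We say the solution is *$\varepsilon$-close at scale $\sigma$* if the following hold in this frame:

- (2.3) holds with a fixed $C_1$;
- $h$, $|g|$ and $|Q|$ are at most $\varepsilon$;
- $v(-1)$ is within $\varepsilon$, in $L^2(|x|\le1/\varepsilon)$, of the model (3.1) with $\theta=\xi^n$.

By Lemma 3.1, $y$ stays within $C\tau^2k^{-5}$ of the particle of $u^0$ with label $0$. So for large $k$ the solution is $\varepsilon$-close at all scales $k\le\sigma\le\sigma_0(\varepsilon)/s$.

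Apply Lemma 2.2(b) at scale $k$ and let $s\to0$ along a subsequence. We obtain an *inner solution* of (1.3) on $[-k,k]\times\mathbf R$, with $g=Q=0$ and $v_x\in L^\infty_tH^{N+9}$. At $\tau=k$ it satisfies Lemma 3.1, with $v^0$ given by (3.1)–(3.2).

Label the particles of the inner solution at time $-k$. A *particle cutoff* is a function that is constant between consecutive marked particles, or passes from $0$ to $1$ between them by an affine copy of a fixed smooth step. Let $\phi$ be such a cutoff, equal to $1$ on $|\xi|\le0.02$ and to $0$ on $|\xi|\ge0.03$. Put
$$M_j=\tau^2\|(\lambda\partial_x)^jv\|^2,\qquad M_j^\phi=\tau^2\int\phi\,|(\lambda\partial_x)^jv|^2 .$$

**Lemma 3.2.** *There is $T_0$ with the following property. Given $\varepsilon>0$, for small $a$ and $k\ge k(a)$, the inner solution is $\varepsilon$-close at all scales $T_0\le\sigma\le k$. Moreover, for $T_0\le\tau\le k$,*
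$$M_j\le2\cdot16^ja^2\quad(N\le j\le N+2),\qquad M_{N+1}^\phi\ge\tfrac12\,16^{N+1}a^2. \tag{3.3}$$

*Proof.* At $\tau=k$, both $M_j$ and $M_j^\phi$ equal $(1+o(1))16^ja^2$ as $k\to\infty$. We assume the upper bounds in (3.3) down to $\tau=\tau_*$ and improve them. Put $\alpha=a^{1/N}$.

*Step 1: local energy.* Fix
$$d=\alpha\tau_*^{-4.8}+\frac{20}{\alpha k}.$$
The particles with labels $id$ cut the line into cells $I_i$. Let $I_i^*$ be the union of $I_i$ and its two neighbours, and $\phi_i$ a particle cutoff equal to $1$ on $I_i$ and supported in $I_i^*$. Put
$$\rho_i=(id)^n+\tau,\quad V_i=-\frac2{\rho_i},\quad y_i^2=\frac{\rho_i^2}d\int\phi_i(v-V_i)^2+d^2\max_{I_i^*}|n\xi^{n-1}|^2,\quad\epsilon=\sup_i\frac{y_i}{\rho_i}.$$
Since $\dot V_i=-V_i^2/2$,
$$\frac d{dt}y_i^2=\frac{\rho_i^2}d\int(\mathcal T\phi_i)(v-V_i)^2-3\gamma\,\partial_x\phi_i\,v_x^2 .$$
Also $\frac d{dt}\log|I_i|=V_i+O(\epsilon/\tau)$. As long as $\epsilon$ and $\int\epsilon\,dt/\tau$ are small, we therefore have
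$$|I_i|\approx\tfrac14\rho_i^2d,\qquad|D\phi_i|\lesssim\frac\epsilon\tau,\qquad\int_{I_i^*}(v-V_i)^2\lesssim\frac d{\rho_i^2}\sum_{|l-i|\le1}y_l^2 .$$
With $\Lambda=d\tau^{4.9}$, interpolation on $I_i^*$ gives
$$\lambda^2\int v_x^2\lesssim\Lambda\int(v-V_i)^2+\Lambda^{1-N}\int|(\lambda\partial_x)^Nv|^2 .$$
Since $\gamma\lambda^{-2}=\tau^{-4}$, we obtain
$$\frac d{dt}y_i^2\lesssim\Big(\frac\epsilon\tau+\tau^{-1.1}\Big)\sum_{|l-i|\le1}y_l^2+\tau^{-4}d^{-2}\Lambda^{1-N}\int_{I_i^*}|(\lambda\partial_x)^Nv|^2 .$$
By (3.3), the last terms have sum $O(\alpha^2\tau^{-2})$.

Sum over $i$ with the weights $2^{-|i-i_0|}\rho_i(t')^{-2}$, and separately with the weights $d\,\rho_i(t')^{-2}$, where $t'$ is the time at which the bound is wanted. Neighbouring weights are comparable, so Gronwall's inequality applies. With Lemma 3.1 at $\tau=k$, it yields
$$\epsilon\lesssim\frac\alpha\tau+d\tau^{-1/n},\qquad\sum_i\int_{I_i^*}(v-V_i)^2\lesssim\frac{\alpha^2}{\tau^2}+d^2\tau^{-1/n}. \tag{3.4}$$
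This justifies the smallness assumed above, and gives $|I_i|=\frac14\rho_i^2d\,(1+O(\alpha))$. At $\tau=\tau_*$ and for large $k$, the terms containing $d$ in (3.4) can be dropped. Together with (3.3), this proves closeness at scale $\tau_*$.

*Step 2: high derivatives.* Use Step 1 at each time, with $\tau_*=\tau$, and take $\ell=\tau^2d/20$. Then
$$e\lesssim\alpha\tau^{-2},\qquad Z\lesssim\alpha^2\tau^{-2},\qquad\tilde v\ge-\frac2\tau-\frac C{\tau^2}.$$
On the support of $\phi$ we have $|\tilde v+2/\tau|+|D\phi|\lesssim\tau^{-2}$. Sobolev's inequality at the length $\lambda\tau^{-0.1}$ gives
$$\tau^2\|v-V_i\|^2_{L^\infty(I_i^*)}\lesssim\alpha^2kd\,\tau^{-1.9}. \tag{3.5}$$

At the given instant, apply Lemma 2.1 with time unit $\tau$ and length unit $\alpha^2\tau^{-3}$. Then $h=\tau^5/(\alpha^3k)$. Up to a common factor, $\|v_j\|^2=\alpha^{-2j}M_j$ and $Z\lesssim\alpha^2$. Note that $\alpha^{-2j}a^2\ge1$ for $j\ge N$. Also $|\phi|_*\lesssim\alpha^2\tau^{-5}$. There are two ranges.

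- If $\tau^{5.5}\ge k$, use part (a). By (3.5), $\mathrm{osc}\lesssim\tau^{-0.6}$.
- If $\tau^{5.5}\le k$, use part (b). Here $d\le2\alpha\tau^{-4.8}$. In the new units $\ell e\lesssim\tau^{-0.8}$, $W^2\lesssim\tau^{0.4}$ up to the same common factor, and $h\|v\|_\infty^2\lesssim h+\tau^{-1.7}$.

The main growth rate $2(2j+1)/\tau$ is cancelled by the factor $\tau^{4j+2}$ in $M_j$. So the increase of $M_j/a^2$, and the decrease of $M_{N+1}^\phi/a^2$, are at most
$$CT_0^{-0.4}+C(a)\,k^{-1/55}.$$
Choosing $T_0$ and then $k$ large completes the proof. ∎

## 4. Proof of Theorem 1.1

We treat any admissible sequence that comes from (1.1) at a fixed scale, or that has $g,Q\to0$.

Along a subsequence $u^h\to u$ locally uniformly. By (1.2)–(1.3), $(v^h)^2\rightharpoonup\mu$ and $F^h\to F$ in $L^1_{loc}$, both uniformly in $t$. Let $f(t)$ be the Wigner measure of $v^h$ at scale $h$, written in the variable $p=\zeta^2$. It is the nonnegative measure that represents limits of semiclassical quadratic forms [9]. By (2.2), its moments $\int f$ and $\int pf$ are the limits of $(v^h)^2$ and $(v_1^h)^2$. Also $f\ge u_x^2\otimes\delta_{p=0}$.

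On $\{p>0\}$ put $m=p^{-1/2}f$ and $q=u-\frac32p$. We obtain the first line of (1.5), together with
$$F_x=\tfrac12\mu+g,\qquad F_t+uF_x=\tfrac32\nu+Q. \tag{4.1}$$

By Lemma 2.4, $\langle\Psi_G,\Psi_{G'}\rangle\to\frac12\int GG'\,dm$. The convergence is uniform in $t$, because $L-\partial_t$ is skew-adjoint and (2.4) gives equicontinuity.

By Lemma 2.3, $h\partial_xF_h\to0$ in $L^1_tL^\infty_{loc}$. Hence multiplication by $F_h$ commutes with our multipliers up to $o(1)$. Since $F_h+Cx$ is increasing,
$$\iint F_h[a_G]\overline{[a_{G'}]}\to\frac12\iint F^\sharp GG'\,dm\,dt,\qquad F(t,x-)\le F^\sharp(t,x,q)\le F(t,x+).$$
Differentiate $\langle\Psi_G,\Psi_{G'}\rangle$, with $G'=1$ near the support of $G$. This gives
$$m_t+((2q-u)m)_x+(F^\sharp m)_q=0. \tag{4.2}$$
The next lemma removes the ambiguity in $F^\sharp$. It is essential in Section 5.

**Lemma 4.1.** *Let $(x_0,q_0)(t)$ be Lipschitz, with $\dot x_0=2q_0-u(t,x_0)$ and $q_0<u(t,x_0)$. Then $\mu(t)(\{x_0(t)\})=0$ for almost every $t$.*

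*Proof.* Test (4.2) with $\varepsilon\chi((x-x_0)/\varepsilon)G$, where $\chi\in C_c^\infty$ and $\chi'(0)=1$. In the limit, $(q-q_0)m=0$ on $\{x=x_0\}$. The same test in the equation for $\mu$ then shows that $f$ has no mass at $x=x_0$, $p=0$. So it suffices to show that $M(t)=m(t)(\{(x_0,q_0)\})$ vanishes almost everywhere.

Let $G$ be a standard cutoff to $\{|x-x_0|\le\varepsilon^2,\ |q-q_0|\le\varepsilon\}$. Put $\Psi=\Psi_G$ and $\Phi=\Psi_{(q-q_0)G}$. Below, $o(1)$ refers to $h\to0$ followed by $\varepsilon\to0$, and errors are integrated in time.

Since $|u-u(t,x_0)|\lesssim\varepsilon$ on the support of $G$, the symbols in (2.4) are $O(1/\varepsilon)$. They are supported in punctured neighbourhoods of the curve, whose measure tends to zero. Thus
$$\|\Phi\|\lesssim\varepsilon,\qquad\|L\Psi\|=o(1/\varepsilon),\qquad\|L\Phi-(F_h-\dot q_0)\Psi\|=o(1).$$
Moreover $\Phi=(U-q_0+\frac32h^2\partial_x^2)\Psi+O_{L^2}(h^{1/2})$.

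Fix a large $R$ and put $\ell_0=Rh^{2/3}$ and $\omega=\tanh((x-y)/\ell_0)$. Define
$$A=\Psi(x)\Psi(y),\qquad B=\Phi(x)\Psi(y)-\Psi(x)\Phi(y),\qquad\Delta=h^2(\partial_x^2-\partial_y^2)A,$$
and $I=\operatorname{Re}\iint\omega A\bar B$. Then $I=O(\varepsilon)$. With $\delta U=U(x)-U(y)$, we have $B=\delta U\,A+\frac32\Delta+O_{L^2}(h^{1/2})$ and
$$\dot I=\operatorname{Re}\iint\Big(\omega'(\delta U\,A+3\Delta)+3h^2\omega''(\partial_x+\partial_y)A\Big)\bar B+\iint\omega\,\delta F_h\,|A|^2+o(1).$$
On the support of $A$, $\omega'(\delta U)^2\lesssim\int_{|x-x_0|\le\varepsilon^2}U_x^2$. This is $o(1)$, because any atom at $x_0$ has its frequency outside the support of $S$. Also $h/\ell_0\to0$ and $h^2/\ell_0^3=R^{-3}$. With $\mathcal D=\iint\omega'|\Delta|^2$, Cauchy–Schwarz gives
$$\dot I\ge\mathcal D-CR^{-3}+\iint\omega\,\delta F_h|A|^2-o(1). \tag{4.3}$$

Up to a negligible error, $|\Psi|^2$ is bounded by a constant times an average of $(v^h)^2$ at scale $h$. By (1.3) and Lemma 2.3,
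$$\delta F_h\ge c\int_y^x|\Psi|^2-o(1)\qquad(x>y).$$
Let $M'=\|\Psi\|^2=\frac12M+o(1)$ and $\mathcal C=\iint_{|x-y|\le h^{2/3}}|A|^2$. We have $\iint|\int_y^x|\Psi|^2|\,|A|^2=M'^3/3$. So for every $\vartheta\in[0,1]$, the last integral in (4.3) is at least
$$\frac{c\vartheta}R\Big(\frac{M'^3}3-C\,\mathcal C\Big)-o(1).$$

Up to $O(h^{1/2})$, $A$ has only frequencies $\gtrsim1/h$ in each variable. So we may invert $h(\partial_x+\partial_y)$, which commutes with $\omega'$. This gives $\iint\omega'|h(\partial_x-\partial_y)A|^2\lesssim\mathcal D+o(1)$. Sobolev's inequality in the variable $x-y$ then yields
$$\mathcal C\lesssim R^{-1}+\sqrt{R\mathcal D}+o(1).$$
Take $\vartheta$ to be a small multiple of $M'^3$. Then (4.3) becomes $\dot I\ge cM'^6/R-C/R^2-o(1)$. Hence $\int M^6dt\le C/R$ for every large $R$. ∎

We use the superposition principle [2, Theorem 8.2.1]: a finite nonnegative solution of a continuity equation with bounded velocity is an average of integral curves. It applies locally to (4.2). Indeed, multiply $m$ by a time-independent cutoff and store the resulting gains and losses as mass at rest. For a short time, curves that start well inside the cutoff are unaffected.

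By Lemma 4.1, $F(t,\cdot)$ is continuous at almost every point of each such curve. So $F^\sharp=F$. With Lemma 2.2(a), this proves Theorem 1.1. ∎

We record some properties of these limits. A *ray* is a solution of
$$\dot x=2q-u(t,x),\qquad\dot q\in[F(t,x-),F(t,x+)].$$
A *characteristic* is a solution of $\dot y=u(t,y)$. Limits of rays are rays.

**Lemma 4.2.** *In the following, $C$ can be taken to be $0$ if $g=Q=0$.*

*(a) Characteristics are rays with $p=0$. If $u_x\ge-b$ near a ray with $p\ge0$, then $p(t)\le p(t_0)e^{2b(t-t_0)}$ for $t\ge t_0$.*

*(b) If $d>0$ is the distance between two characteristics, then $V=\dot d/d$ satisfies $\dot V\ge-\frac12V^2-C$.*

*(c) Each point of $\operatorname{supp}m(t)$ lies on a ray with $p\ge0$ that starts at time $t_0<t$ in $\{p=0\}\cup\operatorname{supp}m(t_0)$. If all rays from a compact set $E$ at time $t_0$ keep $p>0$ and arrive in $E'$ at time $t$, then $m(t_0)(E)\le m(t)(E')$.*

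*(d) Let $u_x\ge-b$ near a characteristic $y$, and let $\omega_\varepsilon$ be an approximate identity supported in $(0,\varepsilon)$. Then*
$$F(t,y-)\big|_{t_0}^{t}\ge-C(t-t_0),\qquad F(t,y+)\big|_{t_0}^t\le C(t-t_0)+\limsup_{\varepsilon\to0}\frac32\int_{t_0}^t\!\!\int\omega_\varepsilon(x-y)\,d\nu\,dt'.$$

*Proof.* (a) Let $u_\varepsilon$ and $F_\varepsilon$ be averages over $[x-\varepsilon,x]$. Along a curve with $\dot x=u-3p$,
$$\frac d{dt}u_\varepsilon=F_\varepsilon+\frac{(u(x)-u(x-\varepsilon))^2}{2\varepsilon}-3p\,\partial_xu_\varepsilon .$$
The middle term is bounded and tends to zero. Let $\varepsilon\to0$, and for the second claim use $\dot q\ge F(t,x-)$.

(b) By (a) and (4.1), $\ddot d\ge\dot d^2/(2d)-Cd$.

(c) Iterate the local superposition principle. A backward ray that reaches $p=0$ is continued by a characteristic.

(d) By (4.1),
$$\frac d{dt}\int\omega_\varepsilon(x-y)F\,dx=\int\omega_\varepsilon(x-y)\Big(\tfrac32\nu+Q+(u(y)-u(x))F_x\Big).$$
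The last term is at most $Cb\,\mu((y,y+\varepsilon))+o(1)$, which tends to zero. For the lower bound use the reflected kernel. ∎

## 5. Proof of Theorem 1.2

Consider a limit as in Section 4 with $m(0)=0$. Assume that, for small $\xi\ge0$, at time $0$ we have $u=\bar u$ and $|F-\bar F|\le C_0|x|$. Assume that the profile satisfies
$$\theta(0)=\theta'(0)=0,\qquad0\le\theta''\le C_0,\qquad\theta(\xi)>0\quad(\xi>0). \tag{5.1}$$
Then $\theta'\lesssim\sqrt\theta$. Through (3.1), we regard $\xi,\theta,\rho,\bar u,\bar F$ as functions of $(t,x)$. We work in $x\ge-r_0$, with $r_0$ so small that $\theta'$ is small there.

Since $u(t)$ is locally $C^{1/2}$ and $F$ is locally bounded, rays starting from $\{p=0\}$ have $p\le Ct$. Those starting within $O(t^2)$ of the origin satisfy $|x|\le C_2t^2$ at time $t$. Put
$$\mathcal A(t)=m(t)\big(\{\theta\ge2.2t,\ |x|\le C_2t^2,\ p\ge t^2\}\big).$$

**Lemma 5.1.** *There are $\epsilon_0,\delta>0$, depending only on $C_0$ and on a lower bound for $\theta$ on a fixed compact set of positive labels, with the following property.*

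*Let $t_1\le\delta$ and $\mathcal A(t_1)\le\epsilon_0$. Let $t_*\le t_1/20$, and suppose $\theta\theta''\le\theta'^2$ where $\theta\le3t_*$. Then*
$$m(t)(\{\theta\ge2t,\ x\ge-r_0\})\le\mathcal A(t_1)\qquad(0<t\le t_*).$$
*If in addition $\mathcal A(t_1)=0$, $g=Q=0$ and $F(0)=\bar F(0)$, then $(u,F)=(\bar u,\bar F)$ in this region.*

*Proof.* *Step 1: the unbroken region.* By Lemma 4.2(b), a characteristic with label $\xi$ has a neighbourhood in which $u_x$ is bounded below, up to time $\theta(\xi)/1.1$. By (a), rays with $p\ge0$ that start at $p=0$ with this label are characteristics up to that time. By (d), $F\ge\bar F(\xi)-C(t+|x|)$ along them.

Integrating twice shows that the characteristic with $\theta(\xi)=1.1t$ lies at time $t$ to the right of
$$\Omega=\{\theta\ge1.2t,\ x\ge-r_0\}.$$
So only unbroken characteristics pass through $\Omega$, and
$$u\ge\bar u-Ct(t+|x|)\quad\text{in }\Omega. \tag{5.2}$$
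By (c), every wave in $\Omega$ has entered from the right and lies in $|x|\le C_2t^2$.

*Step 2: barriers.* Put $\Theta=8(\bar u-q)\theta'/\rho^2$. Consider solutions of
$$\dot x=2q-u,\qquad\dot q\in[F(x-),F(x+)]+H,\qquad H=t+\frac{100\rho}{\theta'}\min\{(\Theta-1.8)_+,1\}\,\zeta(t).$$
Here $\zeta$ is a cutoff equal to $1$ on $[0,t_*]$ and to $0$ after $2t_*$. Take $\Theta(0)=1.8$, $x(0)\ge-r_0/2$ and $\theta(0)\ge\theta_*$, with $\theta_*>0$ small. Extend $H$ as a bounded continuous function outside $\Omega\cap\{\theta\ge\theta_*/2\}$. We call these solutions *barriers*.

We use Kneser's theorem [3, Chapter 2]. For an upper semicontinuous inclusion with compact convex values and linear growth, the solutions issuing from a compact connected set form a compact connected set. This applies to the barriers.

A barrier is *good* if on $[0,t_1]$
$$x\ge-r_0,\qquad\theta\ge1.2t+\theta_*/2,\qquad\Theta\ge1.5,\qquad\text{and}\quad\theta(t_1)\ge2.2t_1 .$$
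This is a closed condition. Barriers from $x(0)=-r_0/2$ are good if $\delta$ is small. We show that the inequalities are strict for every good barrier $(x_b,q_b)$. It then follows that all barriers are good.

*Step 3: waves ahead of a good barrier.* For a ray $(x,q)$ put $d=x_b-x$ and $E=q_b-q+C_3td$. While $d>0$, let $V=(u(x_b)-u(x))/d$. Then
$$\dot d=2(q_b-q)-Vd,\qquad\dot q_b-\dot q\ge(\tfrac12V^2-C)d+H .$$
For $C_3$ large and $\delta$ small, this gives $\dot E\ge2C_3tE+H$.

By Step 1, a wave with $d>0$ had $d=0$ at some last earlier time. At that time $E=\dot d/2\ge0$. So $E>0$ afterwards, and the wave stays ahead of the barrier.

By (5.2) and $\bar u(x)-\bar u(x_b)\ge C_3td$, such a wave has
$$\tfrac32p\ge\bar u(x_b)-q_b-Ct^2 .$$
As $\theta'$ is small, $p\ge\theta_b^2\ge t^2$. The same bound holds on the barrier itself. Lemma 4.2(c) now gives
$$m(t)(\{-r_0\le x<x_b(t)\})\le\mathcal A(t_1)\qquad(t\le t_1). \tag{5.3}$$

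*Step 4: the field on a good barrier.* Let $y$ be a characteristic to the left of the barrier. Test (4.2) with $\int_{x-y}^\infty\omega_\varepsilon$. Since $p$ is bounded below there, (5.3) gives
$$\limsup_{\varepsilon\to0}\iint3p\,\omega_\varepsilon(x-y)\,dm\,dt\le\mathcal A(t_1).$$
By Lemma 4.2(d) and $p\le Ct$, the force along $y$ differs from $\bar F(\xi)$ by $O(\beta)$, where
$$\beta=t+|x|+\mathcal A(t_1)\sqrt t .$$
Integrating along $y$, we get
$$|u-\bar u|\lesssim t\beta,\qquad|F-\bar F|\lesssim\beta \tag{5.4}$$
to the left of the barrier. By Lemma 4.1, $F(t,\cdot)$ has no jump at $x_b(t)$ for almost every $t$. So (5.4) holds on the barrier as well.

Differentiating the definitions gives $\dot\theta=\Theta+4(u-\bar u)\theta'/\rho^2$ and
$$\rho\dot\Theta=4\dot\theta-2\Theta(\dot\theta-1)+\Theta\dot\theta\,\frac{\rho\theta''}{\theta'^2}-\frac{8\theta'}\rho(F-\bar F+H). \tag{5.5}$$
The errors from (5.4) are $O(\beta\theta'/\theta)=O(\theta'+\epsilon_0)$, hence small. Up to these errors, $\dot\theta=\Theta$, and $\rho\dot\Theta\ge\Theta(6-2\Theta)$ whenever $\Theta\le1.8$ or $t\ge2t_*$.

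Consequently $\Theta\ge1.8$ and $\dot\theta\ge1.7$ throughout. Suppose $\theta(t_1)\le2.25t_1$. Then $\dot\Theta\ge1.9/t_1$ for $t\ge t_1/10$, as long as $\Theta\le2.5$. This gives $\theta(t_1)\ge2.29t_1$, a contradiction. Finally $x>-r_0$, since the leftward speed is bounded. So all the inequalities are strict, and all barriers are good.

*Step 5: conclusion.* For a barrier with $\theta(0)=\theta_*$, the term $H$ in (5.5) keeps $\Theta\le1.9$ on $[0,t_*]$. Hence $\theta\le\theta_*+1.95t$ there. Let $\theta_*\to0$ in (5.3). Under the additional hypotheses, (5.4) holds with $\beta=0$. ∎

**Lemma 5.2.** *Let $\theta$ satisfy (5.1) and equal $c\xi^n$ near $0$, with $n\ge200$ even. There are $a$, $k$ and a sequence $s\to0$ such that the solutions of Section 3, in the original units, converge to a limit with $\mathcal A(t)>\epsilon_0$ for all $0<t\le\delta$.*

*Proof.* *Step 1: passing between scales.* Take a sequence of solutions that are $\varepsilon$-close at scale $\sigma$, with $\varepsilon\to0$. By Lemma 2.2(b), it is admissible in the $\sigma$-frame. Any limit has $m(-1)=0$ and $g=Q=0$. By Lemma 4.2, it has $m=0$ and equals the model (3.1) with $\theta=\xi^n$ for $t\le0$. In particular, the frames at scales $\sigma$ and $\sigma/R$ agree in the limit, apart from their units.

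Lemma 5.1 applies to these limits. Fix $r_0$ and a small $t_1$ for them. Let $\chi_1$ be a continuous cutoff at time $t_1$, equal to $1$ on $\{\theta\ge2.2t_1,\ x\ge-r_0/2\}$ and supported in $\{\theta\ge2.1t_1,\ x\ge-r_0\}$. In the $\sigma$-frame define
$$\mathcal L(\sigma)=\int\chi_1\,v_1^2(t_1,x)\,dx .$$
In the limit, $\mathcal L(\sigma)=\int\chi_1\,d\nu(t_1)\ge t_1^3\mathcal A(t_1)$. The unit of $\int\nu$ is proportional to $\sigma^{1+2/n}$, and $p\le Ct$. So if $\mathcal L(\sigma)\le\epsilon_1$, with $\epsilon_1$ small, Lemma 5.1 gives
$$\mathcal L(\sigma/R)\le CR^{1+2/n-3/2}\mathcal L(\sigma)\le\tfrac12\mathcal L(\sigma) \tag{5.6}$$
for a fixed large $R$. By compactness, there is $\varepsilon_1>0$ such that
$$\varepsilon_1\text{-closeness at scale }\sigma\ \text{ and }\ \mathcal L(\sigma/R)>\epsilon_1\quad\Longrightarrow\quad\mathcal L(\sigma)>\epsilon_1. \tag{5.7}$$

*Step 2: the ripple reaches the threshold.* Restrict $\sigma$ and $k$ to the values $R^iT_0$. For small $a$, let $(u^a,m^a)$ be a limit of the inner solutions as $k\to\infty$, defined for $t\ge-T_0$. We claim that $\mathcal L(\sigma)>\epsilon_1$ for this limit at some scale $\sigma$.

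Suppose this fails along a sequence $a\to0$. By Lemma 3.2 and a diagonal argument, Step 1 applies along any sequence of scales $\sigma_a$. So (5.6) forces $\sup_\sigma\mathcal L(\sigma)\to0$. By the last assertion of Lemma 5.1, in any sequence of $\sigma_a$-frames,
$$(u^a,F^a)\to(\bar u,\bar F)\quad\text{on }\{t<0\}\cup\{\theta>2t\}. \tag{5.8}$$
Rays converge accordingly to rays of the model, which are unique in this region.

By (3.3) and Chebyshev's inequality, $m^a(-T_0)$ gives positive mass to
$$E=\{|\xi|\le0.035,\ 1\le T_0^4p\le256\}.$$
We follow the model rays from $E$. They satisfy $\dot\xi=12p/\rho^2$ and $\frac d{dt}\log(\rho^6\dot\xi)=4\dot\theta/\rho$. While $|\xi|\le0.05$ and $\tau\ge1$, $\theta$ is negligible, so $\tau^6\dot\xi$ is almost constant and at least $10$. Each ray therefore reaches $\xi=0.05$ before time $-1$. At that moment $\rho\dot\xi\ge\xi$, that is, $\Theta\ge n\theta/\rho$.

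For $\xi>0$, (5.5) reads
$$\dot\theta=\Theta,\qquad\rho\dot\Theta=\Theta(6-2\Theta)+(1-\tfrac1n)\,\Theta^2\rho/\theta .$$
The inequality $\Theta\ge2.5\,\theta/\rho$ is preserved for $t\le0$, and $\Theta\ge2.5$ is preserved for $t\ge0$. So these rays stay in the region of (5.8). For $t>0$, $\Theta$ increases at the value $2.5$ and decreases when $\Theta\ge6$. Hence for a fixed large $\sigma$, at time $t=t_1\sigma$ they all lie in the interior of
$$K_\sigma=\{2.3\le\theta/t\le7,\ 2.5\le\Theta\le6\}.$$
For the same reason, the model flow maps $K_\sigma$ into the interior of $K_{R\sigma}$.

By (5.8), both facts hold for the rays of $u^a$ when $a$ is small, the second one at every scale. By Lemma 4.2(c), $m^a(t_1\sigma)(K_\sigma)\ge m^a(-T_0)(E)>0$ for all large $\sigma$. The unit of action is proportional to $\sigma^{-(1-1/n)/2}$, so $\mathcal L(\sigma)\to\infty$. This contradiction proves the claim.

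*Step 3: reaching the macroscopic scale.* Fix $a$ small and then $k$ large, so that the inner solution is $\varepsilon_1$-close at all scales in $[T_0,k]$ and has $\mathcal L>\epsilon_1$ at one of them. By (5.7), $\mathcal L(k)>\epsilon_1$.

Take $s\to0$ along powers of $1/R$. For small $s$ in the subsequence defining the inner solution, the solution of (1.1) also has $\mathcal L(k)>\epsilon_1$. By Lemma 3.1 and (5.7), $\mathcal L>\epsilon_1$ at all larger scales, up to a size $\sigma_0$ that is fixed in the original units.

Now let $s\to0$ in the original units, using Lemma 2.2(a). At time $0$ the limit has the profile $\theta$, by Lemma 3.1. It has $\mu(0)=u_x^2(0)$ and $m(0)=0$, by conservation of energy.

For arbitrarily small $\sigma$, the limit has $\mathcal L(\sigma)\ge\epsilon_1$. Its $\sigma$-frame differs from the frame of the breaking particle by $O(\sigma^3)$ in position. Since $p\le Ct$, at $t=t_1\sigma$ we get
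$$m(t)(\{\theta\ge2t\})\ge c\,\sigma^{2/n-1/2}\longrightarrow\infty\qquad(\sigma\to0).$$
By Lemma 5.1, now applied in the original units, $\mathcal A(t)\le\epsilon_0$ is impossible for any $t\le\delta$. ∎

*Proof of Theorem 1.2.* The profile of $w_0$ has $\theta''(0)>0$. On a small interval $|\xi|\le r$, replace $\theta''$ by a function that is bounded independently of $r$, positive for $\xi\ne0$, and a multiple of $\xi^{198}$ near $0$. Preserve its first two moments on each side of $0$. This changes $\theta$ only on that interval, by $O(r)$ in $C^1$, and gives (5.1). In the same way, an exponent $n$ at the origin can be raised to $n+2$ by a change that is arbitrarily small in $C^{n-1}$.

All later changes will be summably small in $C^{150}$ and supported very near $\xi=0$. So $\epsilon_0$, $\delta$ and $C_2$ can be fixed once and for all. Let $J_t$ be the closed interval of radius $C_2t^2$ about the origin of the frame of the breaking particle. After enlarging $C_2$ we may ignore the acceleration of this frame, so $J_t$ is the same at all stages.

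Let $\mathcal B$ be the set of pairs $(u,\mu)$ on $[0,\delta]\times\mathbf T$, with a fixed energy bound, such that $\mu\ge u_x^2$ and
$$(\mu-u_x^2)(t)(J_t)\ge\epsilon_0t\qquad(0\le t\le\delta).$$
Use a metric for uniform convergence of $u$ and uniform-in-time weak convergence of $\mu$. Then $\mathcal B$ is closed. By (1.5), the limit in Lemma 5.2 belongs to $\mathcal B$.

We construct $\theta_j$ and $\gamma_j<1/j$ inductively. At stage $j$, raise the exponent at the origin, and then add a ripple given by Lemma 5.2. Take $s$ so small that the pair $(u,u_x^2)$, for the datum $u_0[\theta_j]$ and the parameter $\gamma_j$, is within $1/j$ of $\mathcal B$. The ripple is supported in a compact subset of $\{\xi<0\}$. So $\theta_j$ again satisfies the hypotheses of Lemma 5.2.

For fixed $\gamma_j$ the flow is continuous in $H^1$. We make all later changes so small that this distance stays below $2/j$. We also make the change at stage $j$ smaller than $2^{-j}$ in $C^j$, which is possible because the exponent exceeds $j$. The data then converge in $C^\infty$ to some $u_0$ with $\|u_0-w_0\|_{C^2}<\varepsilon$.

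By Theorem 1.1, a subsequence of the solutions with datum $u_0$ and parameters $\gamma_j$ converges, and its limit lies in $\mathcal B$. Property 1 follows from the usual energy estimates, which are uniform in $\gamma$. Property 2 follows from $\int(u^2+\mu)=\|u_0\|_{H^1}^2$.

Suppose $u$ solved the Camassa–Holm equation on an open subinterval of $(0,\delta)$. Comparing with (1.5) gives $K'*(\mu-u_x^2)=0$ for almost every $t$ in it. Then $\mu-u_x^2$ is a bounded constant multiple of Lebesgue measure, so $\epsilon_0t\le Ct^2$. This is false on $(0,\delta)$ once $\delta$ has been decreased. Property 3 follows. ∎
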